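\documentclass[12pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,esint}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\Omega}
\newcommand{\gat}{\Gamma_t}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{\sc Korn and Poincar\'e Suffice:\\
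Sharp Inequalities for Incompatible\\ Tensor Fields on John Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\om\subset\R^n$, $n\geq2$, be a bounded John domain and let $X$, $Y$ be
arbitrary rearrangement-invariant norms. We show that
\begin{equation}\label{mki}
\norm{T-A_T}_{X(\om)}\leq c\big(\norm{\sym T}_{X(\om)}+\norm{\Curl T}_{Y(\om)}\big)
\end{equation}
holds for all tensor fields $T$ if and only if Korn's inequality holds in $X$ and
Poincar\'e's inequality holds from $Y$ to $X$. Here $A_T$ is the skew-symmetric part
of the mean value of $T$. It can be dropped if the tangential trace of $T$ vanishes
on a suitable part of the boundary.

The estimate extends from $(\sym,\Curl)$ to every pair $(\cA,\bB)$ of a linear map
and a first order operator whose joint kernel $\cN$ is finite dimensional.
With the orthogonal projection $\pi$ onto $\cN$ we obtain in particular
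$$\norm{T-\pi T}_{L^{n/(n-1),1}(\om)}
\leq c\big(\norm{\cA T}_{L^{n/(n-1),1}(\om)}+|\bB T|(\om)\big),$$
where the Lorentz space is optimal. This covers $\bB=\dev\sym\Curl$ with partial
boundary conditions or none. The main tool is a weighted form of the strong
Bourgain--Brezis inequality, which we prove from scratch.
\end{abstract}

\tableofcontents

\section{Introduction}

Neff, Pauly and Witsch \cite{NPW} proved the inequality
\begin{equation}\label{npw}
\norm{T}_{L^2(\om)}\leq c\big(\norm{\sym T}_{L^2(\om)}+\norm{\Curl T}_{L^2(\om)}\big)
\end{equation}
on sliceable Lipschitz domains $\om\subset\R^3$. They assume that the tangential trace
of $T$ vanishes on a part of the boundary, or that $\om$ is simply connected and
$T\bot\so(3)$. They also observed that \eqref{npw} turns into Korn's inequality for
gradients and into Poincar\'e's inequality for skew-symmetric fields.

We prove a converse to this observation: for all rearrangement-invariant norms and on
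all John domains, these two classes of fields decide whether the inequality is true.
Our proof uses
\begin{description}
\item[\rm\quad(AS)] an algebraic splitting of the tensor field,
\item[\rm\quad(GE)] a growth estimate for positive measures under a differential constraint,
\item[\rm\quad(WI)] weighted inequalities for maximal functions.
\end{description}
We first describe the earlier work to which these tools belong.
Throughout, $n\geq2$ and $n':=n/(n-1)$.

\subsection{Korn's inequality for incompatible fields}

Versions of \eqref{npw} with deviatoric parts are due to Bauer, Neff, Pauly and Starke
\cite{BNPS}. Lewintan and Neff \cite{LN} treated $L^p$, $1<p<\infty$, on all bounded
Lipschitz domains. Lewintan, M\"uller and Neff \cite{LMN} replaced $\Curl$ by
$\dev\sym\Curl$, again for $p>1$, and left the case $p=1$ open.

If $\Curl T$ is only a measure, the estimate in $L^{n'}$ was proved by Garroni, Leoni and
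Ponsiglione \cite{GLP} in the plane, and by Conti and Garroni \cite{CG} on Lipschitz
domains of any dimension. For more general parts than $\sym$ see Gmeineder and Spector
\cite{GS}, who also give Lorentz estimates for $\Curl$ in $\R^3$, and Gmeineder, Lewintan
and Neff \cite{GLN1}.

For a general linear map $\cA$ and a general differential operator $\bB$ one asks for
\begin{equation}\label{kms}
\norm{T}_{L^q}\leq c\big(\norm{\cA T}_{L^q}+\norm{\bB T}_{L^p}\big).
\end{equation}
The strongest results known to us are the following two. For $p>1$, Gmeineder, Lewintan
and Neff \cite{GLN2} characterized the admissible pairs $(\cA,\bB)$ in $\R^n$ and,
modulo polynomials, on Lipschitz domains. The splitting (AS) is taken from their paper.
For $p=1$ and $q=n'$, Gmeineder, Lewintan and Van Schaftingen \cite{GLV} characterized
the admissible pairs for compactly supported fields. This answers the question of
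\cite{LMN} when the trace vanishes on the whole boundary.

Theorem \ref{main} below gives \eqref{kms} on John domains, with partial boundary conditions
or none, for the sharp class of operators, and in rearrangement-invariant norms which
include the optimal one for $p=1$. Theorem \ref{whole} improves the result of \cite{GLV}
itself from $L^{n'}$ to $L^{n',1}$.

\subsection{The Bourgain--Brezis inequalities}

The splitting (AS) leads to an overdetermined system
\begin{equation}\label{system}
\bE u=f+\Div G,
\end{equation}
in which $f=\bB T$ is merely integrable and $G$ is bounded pointwise by $\cA T$.
For $G=0$, Van Schaftingen \cite{VS} showed that $\norm{u}_{L^{n'}}\leq c\norm{f}_{L^1}$
holds for compactly supported $u$ exactly if the first order operator $\bE$ is elliptic
and cancelling. The refinement to $L^{n',1}$ is due to Hernandez and Spector \cite{HS}
for solenoidal data and to Stolyarov \cite{St} in general.

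The term $\Div G$ cannot be removed by linearity, since $f$ alone does not satisfy the
compatibility conditions of \eqref{system}. Estimates which allow for this term are
called strong Bourgain--Brezis inequalities. In $L^{n'}$ they go back to
\cite{BB1,BB2}, see \cite[Theorem 9.2]{VS}, and this is the input used in \cite{GLV}.
Extensions to other function spaces were obtained recently, e.g., in \cite{Ar,Cu}.
As far as we know, none of them reaches $L^{n',1}$ or weighted $L^1$-norms.

Our proof borrows an idea of Ayoush, Stolyarov and Wojciechowski \cite{ASW} and
Stolyarov \cite{St}. At each scale, either averaging cancels a part of the mass of $f$,
or $f$ is close to a fixed vector times a positive measure, and by compactness such a
measure cannot concentrate. We add two things. First, we use non-concentration only at
those scales at which the weight jumps. The errors caused by $G$ then form a geometric
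series. Second, for $\C$-elliptic operators we prove non-concentration with every exponent
below $n-1$. This admits all Muckenhoupt $A_1$-weights.

\subsection{Weights and rearrangement-invariant norms}

The two special cases of \eqref{mki} are well understood separately. Korn's inequality on
John domains, with weights and in rearrangement-invariant norms, is treated by Diening and
Gmeineder \cite{DG}. For Sobolev inequalities in such norms see Kerman and Pick \cite{KP}
and, for cancelling operators in $\R^n$, Breit, Cianchi and Spector \cite{BCS}.
Our weighted estimate, Theorem \ref{weighted}, has two terms on its right hand side.
One is of the type found by Coifman and Fefferman \cite{CF} for singular integrals.
The other is of the type found by Meyers and Ziemer \cite{MZ} for the gradient;
see also \cite{BMOPR}.

\section{Definitions and preliminaries}

We write $B(x,r)$ for open balls, $B_r:=B(0,r)$, and $\lambda B$ for the concentric
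dilate of a ball $B$. Infima of functions are essential infima.
For a bounded open set $\om$ we put $\delta(x):=\dist(x,\partial\om)$.

\subsection{Functions and weights}

With functions extended by zero where necessary, we define the maximal functions
$$Mg(x):=\sup_{r>0}\fint_{B(x,r)}|g|,\qquad
M_1^Rw(x):=\sup_{0<r<R}r\fint_{B(x,r)}w,\qquad
M_1^\om w(x):=M_1^{\delta(x)}w(x).$$
The function $M_1^\om w$ is lower semicontinuous in $\om$.
A positive $w\in L^1_{\rm loc}(\R^n)$ belongs to $A_1$ if
$\fint_Bw\leq[w]\inf_Bw$ for all balls $B$, with some constant $[w]$.
Then $w(B):=\int_Bw$ is doubling and comparable to $|B|\inf_Bw$.
We quote three classical facts, see \cite[Chapter 7]{Gr} for (i), (ii) and
\cite[Theorem III]{CF} for (iii).

\begin{lem}\label{weights}
{\sf(Weighted Inequalities)}
\begin{itemize}
\item[\bf(i)] If $w\in A_1$, then $w^s\in A_1$ for some $s>1$.
Both $s$ and $[w^s]$ are controlled by $n$ and $[w]$.
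\item[\bf(ii)] If $0\neq g\in L^1(\R^n)$ and $0<\theta<1$, then $(Mg)^\theta\in A_1$
with a constant depending only on $n$ and $\theta$.
\item[\bf(iii)] Let $K\in C_c^\infty(\R^n)$ satisfy $|\hat K|\leq1$, $|K(x)|\leq|x|^{-n}$
and $|\nabla K(x)|\leq|x|^{-n-1}$. Then $\int|K*g|\,w\leq c\int Mg\,w$ for all $w\in A_1$
and all integrable $g$ with compact support, where $c=c(n,[w])$.
\end{itemize}
\end{lem}

Let $X$, $Y$ be rearrangement-invariant Banach function norms on $(0,1)$ in the sense of
\cite{BS}, with associate norms $X'$, $Y'$. We set
$\norm{g}_{X(\om)}:=\norm{g^*(|\om|\,\cdot\,)}_X$, where $g^*$ is the decreasing
rearrangement of $|g|$. The dilations $E_th(\tau):=h(\tau/t)\chi_{\{\tau<t\}}$ satisfy
$\norm{E_t}\leq\max\{1,t\}$ on $X$. We say that $X$ has {\it nontrivial Boyd indices} if
$$\norm{E_t}<t\ \text{ for some }t>1\qquad\text{and}\qquad
\norm{E_t}<1\ \text{ for some }t<1.$$
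In this case, by \cite[Chapter 3, Sections 3 and 5]{BS}, there is $\sigma>1$ such that
\begin{equation}\label{boyd}
\norm{Mg}_{X(\om)}\leq c\norm{g}_{X(\om)},\qquad
\norm{(M|h|^\sigma)^{1/\sigma}}_{X'(\om)}\leq c\norm{h}_{X'(\om)}.
\end{equation}

Let $Q:=(0,1)^n$. We say that {\bf Poincar\'e's inequality} holds for $(X,Y)$,
resp.\ that {\bf Korn's inequality} holds in $X$, if
$$\norm{v}_{X(Q)}\leq c\norm{\nabla v}_{Y(Q)}\qquad\text{resp.}\qquad
\norm{\nabla v}_{X(Q)}\leq c\norm{\sym\nabla v}_{X(Q)}$$
for all Lipschitz functions resp.\ vector fields $v$ on $\R^n$ which vanish outside $Q$.
By rescaling, $Q$ may be replaced by any bounded open set.
The next two lemmas are proved in the appendix. The first is essentially contained in
\cite{KP}, and for Orlicz spaces the second is due to Breit and Diening \cite{BD}.

\begin{lem}\label{fracmax}
{\sf(Poincar\'e's Inequality: Dual Version)}
If Poincar\'e's inequality holds for $(X,Y)$, then
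$\norm{M_1^\om w}_{Y'(\om)}\leq c\norm{w}_{X'(\om)}$ for all $w\geq0$.
\end{lem}

\begin{lem}\label{kornboyd}
{\sf(Korn's Inequality and Boyd Indices)}
If Korn's inequality holds in $X$, then $X$ has nontrivial Boyd indices.
\end{lem}

\subsection{Tensor fields}

Let $V$, $\tilde V$, $W$ be Euclidean spaces and let $\cA:V\to\tilde V$ be linear with
$V_0:=\ker\cA\neq\{0\}$. Let $\bB$ be a homogeneous differential operator of order $k$
from $V$ to $W$ with constant real coefficients. Except in Section \ref{gensec} we
apply our results with $k=1$. We denote by $\bE$ the restriction of $\bB$ to $V_0$-valued
fields, by $\bE(\zeta)$ its symbol, and we put
$$\cN:=\{T:\ \cA T=0,\ \bB T=0\}=\ker\bE.$$

\begin{defi}
$\bE$ is called elliptic resp.\ $\C$-elliptic if $\bE(\zeta)$ is injective for all
$\zeta\neq0$ in $\R^n$ resp.\ $\C^n$. In the complex case $\bE(\zeta)$ acts on the
complexification of $V_0$. It is called cancelling if
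$\bigcap_{\xi\in\R^n\setminus\{0\}}\bE(\xi)V_0=\{0\}$.
\end{defi}

Split $T=u+T^\bot$ orthogonally, with $u$ taking values in $V_0$.
Then $|T^\bot|\leq c|\cA T|$, and with $\Div G:=\sum_i\partial_iG_i$ we can write
\begin{equation}\label{split}
\bE u=f+\Div G,\qquad f:=\bB T,\qquad |G|\leq c\,|\nabla^{k-1}\cA T|.
\end{equation}

For a basis $v_1,\dots,v_d$ of $V_0$ we define a homogeneous operator $\bL$ on
$W$-valued fields by its symbol
$$\bL(\zeta)e:=\bE(\zeta)v_1\wedge\dots\wedge\bE(\zeta)v_d\wedge e.$$
Then $\bL\bE=0$. Moreover, the kernel of $\bL(\zeta)$ equals the range of $\bE(\zeta)$
at every real or complex $\zeta$ at which $\bE(\zeta)$ is injective.

If $\bE$ is $\C$-elliptic and $k=1$, there are $m\geq0$ and a homogeneous operator $\bM$
of order $m$ with
\begin{equation}\label{smith}
\nabla^{m+1}=\bM\bE.
\end{equation}
This is due to Smith \cite{Sm}. Indeed, the maximal minors of $\bE(\zeta)$ have no common
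zero except $0$. By the Nullstellensatz their ideal contains all monomials of some degree
$m+1$, and Cramer's rule gives \eqref{smith}. Hence, on a domain, $\cN$ consists of
polynomials of degree at most $m$. We denote by $\pi$ the $L^2(\om)$-orthogonal
projection onto $\cN$, which is defined on all of $L^1(\om)$.

\begin{defi}
A bounded domain $\om$ is a John domain if there are $x_*\in\om$ and $c_J\geq1$ such that
every $x\in\om$ can be joined to $x_*$ by a curve $\gamma$, parametrized by arc length,
with $\gamma(0)=x$ and $t\leq c_J\delta(\gamma(t))$.
A set $\gat\subset\partial\om$ is admissible if there is a ball $B$ centered on $\gat$
with $B\cap\partial\om\subset\gat$ and $|B\setminus\om|>0$.
\end{defi}

Bounded Lipschitz domains are John domains, and all nonempty relatively open subsets
of their boundaries are admissible. Let $k=1$, let $T\in L^1(\om)$, and let $\bB T$ be a
finite measure. We say that the {\it $\bB$-trace of $T$ vanishes on $\gat$} if
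\begin{equation}\label{bc}
\int_\om T\cdot\bB^*\varphi=\int_\om\varphi\cdot d(\bB T)\qquad
\text{for all }\varphi\in C_c^\infty(\R^n;W)
\text{ with }\supp\varphi\cap\partial\om\subset\gat,
\end{equation}
where $\bB^*$ is the formal adjoint. This holds for graph norm limits of smooth fields
vanishing near $\gat$. For $\bB=\Curl$ it therefore includes the tangential
boundary condition of \cite{NPW}.

\subsection{Growth estimates}

For a unit vector $e\in W$ and $0<r<1$ let
$$\Theta_e(r):=\sup\big\{\mu(\overline{B_r}):\ \mu\geq0\text{ a measure on }B_1,\
\mu(B_1)\leq1,\ \bL(e\mu)=0\text{ in }B_1\big\}.$$
We are interested in the estimate
\begin{equation}\label{growth}
\Theta_e(r)\leq c_0r^\kappa\qquad\text{for all }|e|=1\text{ and }0<r<1.
\end{equation}

\begin{lem}\label{growthlem}
{\sf(Growth Estimate for Positive Measures)}
\begin{itemize}
\item[\bf(i)] If $\bE$ is elliptic and cancelling, then \eqref{growth} holds for some
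$\kappa\in(0,n-1)$.
\item[\bf(ii)] If $\bE$ is $\C$-elliptic, then \eqref{growth} holds for every
$\kappa\in(0,n-1)$, with $c_0$ depending on $\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
The function $\Theta_e\leq1$ is nondecreasing, and rescaling gives
$\Theta_e(rr')\leq\Theta_e(r)\Theta_e(r')$. By weak-$*$ compactness, $\Theta_e(r)$ is
upper semicontinuous in $e$.

(i) By submultiplicativity it suffices to find $r$ with $\sup_e\Theta_e(r)\leq1/2$.
If there is none, weak-$*$ compactness yields a unit vector $e$ and a finite measure
$\mu\geq0$ with $\bL(e\mu)=0$ and $\mu(\{0\})\geq1/2$. Testing with
$\varphi(\cdot/\varepsilon)$ gives $\int e\cdot(\bL^*\varphi)(x/\varepsilon)\,d\mu=0$.
As $\varepsilon\to0$ we get $e\cdot\bL^*\varphi(0)=0$ for all test functions $\varphi$.
So $\bL(\xi)e=0$ for all $\xi$, and $e$ lies in the range of every $\bE(\xi)$, $\xi\neq0$.
This contradicts cancellation.

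(ii) Fix $e$. We first show that the cone $Z:=\{\zeta\in\C^n:\bL(\zeta)e=0\}$ lies in
finitely many complex lines; compare the related condition in \cite{GRV}.
For $i=1,\dots,n$ consider the complex algebraic set
$$Z_i:=\{(\zeta,v):\ \zeta_i=1,\ \bE(\zeta)v=e\}.$$
By $\C$-ellipticity, $|\zeta|^k|v|\leq c$ on $Z_i$, so $v$ is bounded on $Z_i$.
By Chevalley's theorem, the image of a complex algebraic set under a scalar polynomial is
finite or cofinite in $\C$. Hence $v$ takes only finitely many values on $Z_i$, none of
them zero. Then $\zeta$ is bounded on $Z_i$ too, and $Z_i$ is finite by the same argument.
This proves the claim.

After a rotation of $\R^n$ the lines are spanned by vectors $\zeta^1,\dots,\zeta^J$,
$J\geq1$, with $\zeta^j_n=1$. For $i<n$ the polynomial
$\prod_j(\zeta_i-\zeta_i^j\zeta_n)$ vanishes on $Z$. By the Nullstellensatz, some power
$q_i$ of it lies in the ideal generated by the components of $\bL(\zeta)e$.
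So every competitor $\mu$ for $\Theta_e$ solves
\begin{equation}\label{planar}
q_i(\partial_i,\partial_n)\mu=0\quad\text{in }B_1,\qquad i=1,\dots,n-1,
\end{equation}
where $q_i$ is homogeneous and monic in its first variable.

Let $q$ be such a polynomial, of degree $N$, and let $g\geq0$ be a smooth solution of
$q(\partial_y,\partial_t)g=0$ in $(-2\tau,2\tau)^2$. Choose a cut-off function $\eta\geq0$
in this square with $\eta=1$ on $\{0\}\times[-\tau,\tau]$, and put
$\psi:=\eta\,\chi_{\{y>0\}}y^{N-1}/(N-1)!$. Then $q(\partial_y,\partial_t)\psi$ is the sum of
the measure $\eta(0,t)\,dt$ on $\{y=0\}$ and a bounded function.
Testing the equation with $\psi$ gives
$$\int_{-\tau}^\tau g(0,t)\,dt\leq c\int_{(-2\tau,2\tau)^2}g.$$
Now let $g$ be a mollification of $\mu$. By \eqref{planar} we may apply this estimate
successively in the planes $(x_1,x_n),\dots,(x_{n-1},x_n)$, doubling $\tau$ each time.
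For a small $\tau=\tau(n)$ and all $x'\in\R^{n-1}$ with $|x'|<\tau$ we obtain
$$\int_{-\tau}^\tau g(x',t)\,dt\leq c\int_{B_{1/2}}g\leq c.$$
Integrating over $|x'|<r$ and removing the mollification shows
$\Theta_e(r)\leq c_er^{n-1}$.

It remains to make this uniform in $e$. Given $\kappa<n-1$, pick $r_e$ with
$\Theta_e(r_e)<r_e^\kappa$. By semicontinuity the same inequality holds for all $e'$ near $e$.
For these, submultiplicativity gives $\Theta_{e'}(r)\leq r_e^{-\kappa}r^\kappa$ for all $r$.
Finitely many such neighborhoods cover the unit sphere.
\end{proof}

\begin{lem}\label{stable}
{\sf(Growth Estimate for Vector Fields)}
Assume \eqref{growth} and let $0<r<1$. There is $c_r>0$ such that
$$\int_{B_r}|h|\leq2c_0r^\kappa\int_{B_1}|h|
+c_r\Big(\int_{B_1}|h|-\Big|\int_{B_1}h\Big|+\int_{B_1}|H|\Big)$$
for all $h,H\in L^1(B_1)$ with $\bL(h+\Div H)=0$ in $B_1$.
\end{lem}

\begin{proof}
Otherwise there are $h_i$, $H_i$ with $\int_{B_r}|h_i|=1$ and
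$2c_0r^\kappa\int_{B_1}|h_i|\leq1$, for which the bracket tends to zero.
Choose unit vectors $e_i$ with $e_i\cdot\int h_i=|\int h_i|$, all integrals being over $B_1$.
By the Cauchy--Schwarz inequality,
$$\Big(\int\big|h_i-e_i|h_i|\big|\Big)^2\leq2\int|h_i|\cdot\int(|h_i|-e_i\cdot h_i)\to0.$$
Along a subsequence, $e_i\to e$ and $|h_i|\to\mu$ weakly-$*$ in $B_1$. Then $h_i\to e\mu$,
and $\bL(e\mu)=0$ because $H_i\to0$ in $L^1$. Thus
$1\leq\mu(\overline{B_r})\leq c_0r^\kappa\mu(B_1)\leq1/2$, a contradiction.
\end{proof}

\section{Main results}

The first step is a weighted estimate for the potentials of $f+\Div G$ on a ball.

\subsection{Extending the Bourgain--Brezis inequality to weighted norms}

For a ball $B$ of radius $R$, a finite measure $f$ on $10B$ and $G\in L^1(10B)$ we put
$$\Phi(B):=\int_{10B}M(G\chi_{10B})\,w+\int_{10B}M_1^Rw\,d|f|.$$

\begin{lem}\label{key}
{\sf(Bourgain--Brezis Inequality: Weighted Version)}
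Assume \eqref{growth} with $0<\kappa<n-1$, and let $w^s\in A_1$ for some $s>n-\kappa$.
Let $\Psi\in C_c^\infty(B_1)$ be matrix valued and $\Psi_t:=t^{1-n}\Psi(\cdot/t)$.
If $\bL(f+\Div G)=0$ in $10B$, then for all $I\geq0$
$$\int_B\Big|\sum_{i=0}^I\Psi_{2^{-i}R}*(f+\Div G)\Big|\,w\leq c\,\Phi(B).$$
The constant depends only on $n$, $\bL$, $\Psi$, $\kappa$, $c_0$, $s$ and $[w^s]$.
\end{lem}

\begin{proof}
By scaling we assume $B=B_1$, and we extend $f$ and $G$ by zero.
Let $r_j:=a^{-j}$ for $j\geq0$, where $a\geq4$ will be chosen in Step 2.
Until then, $c$ is independent of $a$, while $c_a$ may depend on it.

{\it Step 1: Averages.}
Let $\rho_j:=\chi_{B_{r_j}}/|B_{r_j}|$ and $\phi_j:=\rho_j*\rho_{j+1}*\cdots$.
This is an even, continuous probability density, supported in the closed ball of radius
$\sum_{l\geq j}r_l<2r_j$. We set
$$f_j:=\phi_j*f,\qquad F_j:=\rho_j*|f_{j+1}|,\qquad d_j:=F_j-|f_j|.$$
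Since $f_j=\rho_j*f_{j+1}$, we have $d_j\geq0$.
Next, let $w_j(y):=\inf_{B(y,r_j)}w$. Then $w_j\leq w_{j+1}\leq w$ almost everywhere, and
$w^s\in A_1$ gives
\begin{equation}\label{wj}
\Big(\fint_{B(y,4r_j)}w^s\Big)^{1/s}\leq c\,w_j(y),\qquad
w_j(z)\leq c\,w_j(y)\ \text{ for }|z-y|\leq3r_j,\qquad w_{j+1}\leq c_aw_j.
\end{equation}
With the shrinking balls $U_j:=B_{3+4r_j}$ we define the finite quantities
$$S_j:=r_j\int_{U_j}|f_j|\,w_j,\qquad D_j:=r_j\int_{U_j}d_j\,w_j.$$
Our aim is to show
\begin{equation}\label{aim}
\sum_{j\geq0}S_j\leq c_a\Phi(B).
\end{equation}

{\it Step 2: A contraction.}
Fix $j$ and put $U':=U_{j+1}+B_{r_{j+1}}$ and $U'':=U'+B_{r_j}$.
Since $a\geq4$, we have $U''+B_{r_j}\subset U_j$. Let $g:=\rho_{j+1}*|f_{j+1}|$.
By \eqref{wj} and Fubini's theorem,
\begin{equation}\label{fub}
S_{j+1}\leq c\,r_{j+1}\int_{U'}g\,w_{j+1},\qquad
P_j:=r_j\int_{U''}|f_{j+1}|\,w_j\leq c\,r_j\int_{U_j}F_jw_j=c(S_j+D_j).
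\end{equation}
We put $\Lambda:=a^{(n-\kappa)/s}$ and introduce the set on which the weight jumps,
$$\Sigma_j:=\{y\in U':\ w_{j+1}(y)>\Lambda w_j(y)\}.$$
Outside this set we have, again by \eqref{wj} and Fubini's theorem,
\begin{equation}\label{nojump}
r_{j+1}\int_{U'\setminus\Sigma_j}g\,w_{j+1}
\leq\frac{\Lambda}{a}\,r_j\int_{U'}g\,w_j\leq c\,\frac{\Lambda}{a}P_j.
\end{equation}
For $y\in\Sigma_j\subset B_7$, the fields $f_{j+1}$ and $\phi_{j+1}*G$ satisfy the
differential constraint in $B(y,r_j)$. Lemma \ref{stable} with $r=1/a$, rescaled to
this ball, gives
\begin{equation}\label{pointwise}
g(y)\leq2c_0a^{n-\kappa}F_j(y)+c_ad_j(y)+c_ar_j^{-1}MG(y).
\end{equation}
On $\Sigma_j$ we have $w_{j+1}\leq w^s(\Lambda w_j)^{1-s}$ almost everywhere.
Hence \eqref{wj} yields $\rho_j*(w_{j+1}\chi_{\Sigma_j})\leq c\Lambda^{1-s}w_j\chi_{U''}$.
As $a^{n-\kappa}\Lambda^{1-s}=\Lambda$, it follows that
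$$r_{j+1}a^{n-\kappa}\int_{\Sigma_j}F_jw_{j+1}
=r_{j+1}a^{n-\kappa}\int|f_{j+1}|\,\rho_j*(w_{j+1}\chi_{\Sigma_j})
\leq c\,\frac{\Lambda}{a}P_j.$$
Together with \eqref{fub}--\eqref{pointwise} this shows
$$S_{j+1}\leq c\,\frac{\Lambda}{a}S_j+c_aD_j+c_a\int_{\Sigma_j}MG\,w_{j+1}.$$
Since $0<n-\kappa<s$, we can now fix $a$ such that $\Lambda\geq2$ and $c\Lambda/a\leq1/2$.

The sequence $w_j(y)$ is nondecreasing, is bounded by $w(y)$, and at least doubles at each
$j$ with $y\in\Sigma_j$. Therefore $\sum_jw_{j+1}\chi_{\Sigma_j}\leq2w$ almost everywhere.
Summing over $j<J$ and absorbing, we arrive at
\begin{equation}\label{summed}
\sum_{j\leq J}S_j\leq c\Big(S_0+\sum_{j<J}D_j+\int_{B_7}MG\,w\Big).
\end{equation}

{\it Step 3: Summing the cancelled mass.}
Let $b_j:=r_jw_j\chi_{U_j}$, $\beta_0:=b_0$ and
$\beta_{j+1}:=\max\{b_{j+1},\rho_j*\beta_j\}$. Then
$$D_j\leq\int d_j\beta_j=\int|f_{j+1}|\,\rho_j*\beta_j-\int|f_j|\beta_j
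\leq\int|f_{j+1}|\beta_{j+1}-\int|f_j|\beta_j.$$
The sum telescopes, so
$$S_0+\sum_{j<J}D_j\leq\int|f_J|\beta_J\leq\int\phi_J*\beta_J\,d|f|.$$
By induction, $\beta_J(y)$ is at most the supremum of $b_j(z)$ over $j\leq J$ and
$|z-y|\leq r_j+\dots+r_{J-1}$. Hence, by \eqref{wj}, at every point $y$
$$\phi_J*\beta_J(y)\leq\max_{j\leq J}\sup_{|z-y|\leq2r_j}r_jw_j(z)\leq c\,M_1^1w(y).$$
With \eqref{summed} this proves \eqref{aim}.

{\it Step 4: The potential of $f$.}
Let $t=2^{-i}$ and choose $j$ with $r_{j+1}<t\leq r_j$.
Since $\Psi_t*f_l\to\Psi_t*f$ uniformly as $l\to\infty$,
$$\Psi_t*f=\Psi_t*f_j+\sum_{l\geq j}(\Psi_t-\Psi_t*\rho_l)*f_{l+1}.$$
As $\rho_l$ is even, Taylor's formula gives
$|\Psi_t-\Psi_t*\rho_l|\leq c\,r_l^2t^{-1-n}\chi_{B_{2r_j}}$. Therefore
$$|\Psi_t*f|\leq c\sum_{l\geq j}(r_l/r_j)^2\,r_j^{1-n}\,\chi_{B_{2r_j}}*|f_l|.$$
We integrate against $w$ over $B_1$, using $B_3\subset U_l$ and
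$w(B(y,2r_j))\leq c\,r_j^nw_j(y)\leq c\,r_j^nw_l(y)$. The result is
$$\int_{B_1}|\Psi_t*f|\,w\leq c\sum_{l\geq j}(r_l/r_j)S_l.$$
Each $j$ belongs to at most $1+\log_2a$ values of $i$. So \eqref{aim} gives
$\sum_i\int_{B_1}|\Psi_{2^{-i}}*f|\,w\leq c\,\Phi(B)$.

{\it Step 5: The potential of $\Div G$.}
On $B_1$ we have $\sum_{i\leq I}\Psi_{2^{-i}}*\Div G=K_I*\tilde G$, where
$\tilde G:=G\chi_{B_2}$ and $K_I:=\sum_{i\leq I}2^{in}(\nabla\Psi)(2^i\cdot)$.
Since $\nabla\Psi$ has mean value zero, the entries of $K_I$ satisfy the hypotheses of
Lemma \ref{weights} (iii) up to a factor independent of $I$. We apply that lemma with
the $A_1$-weight $\tilde w:=(M(w^s\chi_{B_1}))^{1/s}$.
It satisfies $w\chi_{B_1}\leq\tilde w\leq cw$, and for $|x|\geq10$
$$M\tilde G(x)\,\tilde w(x)\leq c\,|x|^{-n-n/s}\inf_{B_2}w\int_{B_2}|G|.$$
Thus $\int_{B_1}|K_I*\tilde G|\,w\leq c\int_{\R^n}M\tilde G\,\tilde w\leq c\,\Phi(B)$,
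which completes the proof.
\end{proof}

\begin{lem}\label{local}
{\sf(Bourgain--Brezis Inequality: Local Version)}
Let $\bE$ be $\C$-elliptic of order one and let $w\in A_1$.
If $u\in L^1(10B;V_0)$ solves $\bE u=f+\Div G$ in $10B$, then there is a $V_0$-valued
polynomial $P$ of degree at most $m$ with
$$\int_B|u-P|\,w\leq c\,\Phi(B),\qquad c=c(n,\bE,[w]).$$
\end{lem}

\begin{proof}
By Lemma \ref{weights} (i), $w^s\in A_1$ for some $s>1$. By Lemma \ref{growthlem} (ii),
\eqref{growth} holds with some $\kappa>n-s$. As $\bL\bE=0$, Lemma \ref{key} applies.
We may assume $B=B_1$.

Take a test function on $(-1/n,1/n)$ with integral one and vanishing moments of orders
$1,\dots,m$. Let $\varphi$ be its $n$-fold tensor product and
$\varphi^t:=t^{-n}\varphi(\cdot/t)$. Exchanging one factor at a time, we see that
$\varphi^{1/2}-\varphi=\sum_{l=1}^n\partial_l^{m+1}\psi_l$ with $\psi_l\in C_c^\infty(B_1)$.
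So \eqref{smith} provides $\Psi\in C_c^\infty(B_1)$ with
$(\varphi^{t/2}-\varphi^t)*u=\Psi_t*\bE u$ in $B_1$ for $t\leq1$. Hence
$$\varphi^{2^{-I-1}}*u-\varphi*u=\sum_{i=0}^I\Psi_{2^{-i}}*(f+\Div G)\quad\text{in }B_1.$$
Lemma \ref{key} and Fatou's lemma give $\int_B|u-\varphi*u|\,w\leq c\,\Phi(B)$.

Again by \eqref{smith}, $\nabla^{m+1}(\varphi*u)=\bM\varphi*(f+\Div G)$. So the Taylor
polynomial $P$ of $\varphi*u$ at $0$ satisfies
$$\sup_B|\varphi*u-P|\leq c\Big(|f|(B_2)+\int_{B_2}|G|\Big).$$
Finally, $w(B)\leq c\min\{w,M_1^1w\}$ on $B_2$. Here the bound by $w$ holds almost
everywhere and the bound by $M_1^1w$ everywhere.
Thus $\int_B|\varphi*u-P|\,w\leq c\,\Phi(B)$.
\end{proof}

\subsection{The inequality on John domains}

In this and the next subsection, $\om$ is a bounded John domain and $\bB$ has order one.
We join the local estimates by the usual chain argument of Boman; compare \cite{DG}.

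\begin{theo}\label{weighted}
Let $\bE$ be $\C$-elliptic and $w\in A_1$. Let $T\in L^1_{\rm loc}(\om;V)$ be such that
$\bB T$ is a locally finite measure and the right hand side below is finite.
Then $T\in L^1(\om)$ and
\begin{equation}\label{wki}
\int_\om|T-\pi T|\,w\leq c\Big(\int_\om M(\cA T)\,w+\int_\om M_1^\om w\,d|\bB T|\Big).
\end{equation}
The constant depends only on $\om$, $\cA$, $\bB$ and $[w]$.
\end{theo}

\begin{proof}
We use the splitting \eqref{split} and denote the bracket in \eqref{wki} by $\Phi$.
By Vitali's covering lemma there are balls $B^i=B(x_i,R_i)$, $i\geq0$, with
$R_i=\delta(x_i)/20$, such that the $\frac1{10}B^i$ are disjoint, the $\frac12B^i$ cover
$\om$, and $x_*\in\frac12B^0$. On $10B^i$ we have $10R_i\leq\delta\leq30R_i$.
So the balls $10B^i$ have bounded overlap, and $\sum_i\Phi(B^i)\leq c\,\Phi$.
Let $P_i$ be the polynomial given by Lemma \ref{local} for $B^i$.

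For each $i$ let $\gamma$ be the John curve from $x_i$ to $x_*$. Among the balls whose
halves meet $\gamma$ we select a chain $\mathcal{C}_i$ of distinct indices from $0$ to $i$,
such that the halves of consecutive balls intersect. If $\gamma(t)\in B^j$, then
$|x_i-\gamma(t)|\leq t\leq cR_j$ and $\delta(x_i)\leq t+\delta(\gamma(t))\leq cR_j$.
Hence, with a fixed $\lambda$,
\begin{equation}\label{shadow}
B^i\subset\lambda B^j\qquad\text{for all }j\in\mathcal{C}_i.
\end{equation}
Consecutive balls $B^j$, $B^l$ have comparable radii, and their intersection contains a
ball of comparable radius. All norms on polynomials of degree at most $m$ are equivalent, so
$$\sup_{\lambda B^j}|P_j-P_l|\leq c\fint_{B^j\cap B^l}|P_j-P_l|
\leq c\Big(\frac{\Phi(B^j)}{w(B^j)}+\frac{\Phi(B^l)}{w(B^l)}\Big).$$
By \eqref{shadow}, bounded overlap and doubling, the sum of $w(B^i)$ over all $i$ with
$j\in\mathcal{C}_i$ is at most $c\,w(B^j)$. Therefore
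$$\int_\om|u-P_0|\,w\leq c\sum_i\Phi(B^i)
+c\sum_iw(B^i)\sum_{j\in\mathcal{C}_i}\frac{\Phi(B^j)}{w(B^j)}\leq c\,\Phi.$$

It remains to replace $P_0$ by $\pi T$. Fix $0\leq\eta\in C_c^\infty(B^0)$, $\eta\neq0$.
On $V_0$-valued polynomials $P$ of degree at most $m$, the seminorm
$\max_{|\alpha|\leq m}|\int\eta\,x^\alpha\bE P|$ vanishes exactly on $\cN$.
We insert $\bE P_0=\bE(P_0-u)+f+\Div G$ and integrate by parts.
This gives $P\in\cN$ with
$$\sup_\om|P_0-P|\leq c\Big(\int_{B^0}|u-P_0|+|f|(B^0)+\int_{B^0}|G|\Big)
\leq\frac{c\,\Phi}{\inf_\om w}.$$
Since $w(\om)\leq c\inf_\om w$ and $|T-u|\leq c|\cA T|$, we get
$\int_\om|T-P|\,w\leq c\,\Phi$. In particular $T\in L^1(\om)$. Finally,
$$\sup_\om|\pi T-P|=\sup_\om|\pi(T-P)|\leq c\int_\om|T-P|\leq\frac{c\,\Phi}{\inf_\om w},$$
and \eqref{wki} follows.
\end{proof}

We come to the main theorem. It concerns all $T\in L^1_{\rm loc}(\om;V)$ with
$\cA T\in X(\om)$ and $\bB T\in Y(\om)$. If $Y=L^1$, then $\bB T$ may be any finite measure.

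\begin{theo}\label{main}
Let $\bE$ be $\C$-elliptic, let $X$ have nontrivial Boyd indices, and let Poincar\'e's
inequality hold for $(X,Y)$.
\begin{itemize}
\item[\bf(i)] If $\gat$ is admissible, then all $T\in L^1(\om)$ whose $\bB$-trace vanishes
on $\gat$ satisfy
\begin{equation}\label{maini}
\norm{T}_{X(\om)}\leq c\big(\norm{\cA T}_{X(\om)}+\norm{\bB T}_{Y(\om)}\big).
\end{equation}
\item[\bf(ii)] Without boundary conditions, all $T$ belong to $X(\om)$ and satisfy
\begin{equation}\label{mainii}
\norm{T-\pi T}_{X(\om)}\leq c\big(\norm{\cA T}_{X(\om)}+\norm{\bB T}_{Y(\om)}\big).
\end{equation}
\end{itemize}
Conversely, let $\cA$, $\bB$, $X$, $Y$ be arbitrary. If \eqref{mainii} holds with $\pi$ the
projection onto any finite dimensional space of polynomials, then $\bE$ is $\C$-elliptic
and Poincar\'e's inequality holds for $(X,Y)$.
\end{theo}

\begin{proof}
We begin with (ii). Let $h\geq0$ be bounded with $\norm{h}_{X'(\om)}=1$, and put
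$w:=(Mh^\sigma)^{1/\sigma}$ with $\sigma$ from \eqref{boyd}. Then $w\geq h$ and
$\norm{w}_{X'(\om)}\leq c$. By Lemma \ref{weights} (ii), $[w]$ is bounded independently
of $h$. Theorem \ref{weighted}, H\"older's inequality, \eqref{boyd} and Lemma \ref{fracmax}
give
\begin{align*}
\int_\om|T-\pi T|\,h
&\leq c\norm{M(\cA T)}_{X(\om)}\norm{w}_{X'(\om)}
+c\norm{\bB T}_{Y(\om)}\norm{M_1^\om w}_{Y'(\om)}\\
&\leq c\big(\norm{\cA T}_{X(\om)}+\norm{\bB T}_{Y(\om)}\big).
\end{align*}
The supremum over $h$ yields \eqref{mainii}. If $Y=L^1$, the lower semicontinuous function
$M_1^\om w$ is bounded at every point, so measures are covered as well.

For the rest of the proof we note the following. If $S\subset\om$ has positive measure,
then $P\mapsto\norm{P\chi_S}_{X(\om)}$ is a norm on polynomials. Hence, for $P$ in a fixed
finite dimensional space of polynomials,
\begin{equation}\label{vanish}
\norm{T}_{X(\om)}\leq c\norm{T-P}_{X(\om)}\qquad\text{whenever }T=0\text{ on }S.
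\end{equation}

To prove (i), let $B$ be the ball from the definition of admissibility. Then
$\hat\om:=\om\cup B$ is a bounded John domain. Let $\hat T$ be the extension of $T$ by zero.
By \eqref{bc}, $\bB\hat T$ in $\hat\om$ is the extension of $\bB T$ by zero.
Now apply (ii) and \eqref{vanish} in $\hat\om$, with $S=B\setminus\om$.

For the converse, suppose $\bE(\zeta)v=0$ with complex $\zeta\neq0$ and $v\neq0$.
The real and imaginary parts of $(\zeta\cdot x)^jv$, $j\geq1$, span an infinite dimensional
space on which the right hand side of \eqref{mainii} vanishes. This is impossible.
Next, fix $0\neq v_0\in V_0$ and a cube compactly contained in $\om$. Insert $T=v\,v_0$,
where $v$ is a Lipschitz function vanishing outside this cube. Then $\cA T=0$ and
$|\bB T|\leq c|\nabla v|$, so \eqref{mainii} and \eqref{vanish} give Poincar\'e's inequality.
\end{proof}

\subsection{Consequences: Korn and Poincar\'e suffice}

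Let $V=\R^{n\times n}$ and $\cA=\sym$, so that $V_0=\so(n)$. We consider two operators.

For $\bB=\Curl$, the equation $\bE(\zeta)A=0$ says that the tensor $A_{ij}\zeta_l$, which is
skew in $i,j$, is symmetric in $j,l$. Such a tensor vanishes, so $\bE$ is $\C$-elliptic.
The same argument for $\partial_lA_{ij}$ shows $\cN=\so(n)$, and hence $\pi T=A_T$.

For $n=3$ and $\bB=\dev\sym\Curl$, write $Ay=b\times y$. Nye's formula
$\Curl A=(\operatorname{div}b)\operatorname{id}-(\nabla b)^\top$ gives
$\bE A=-\dev\sym\nabla b$. The matrix $\sym(b\otimes\zeta)$ has rank at most two, so it is a
multiple of the identity only if it is zero, which forces $b=0$ when $\zeta\neq0$.
Thus $\bE$ is $\C$-elliptic, and $\cN$ corresponds to the conformal Killing fields.

\begin{cor}\label{iff}
{\sf(Korn and Poincar\'e Suffice)}
For either of these two pairs $(\cA,\bB)$, any bounded John domain and arbitrary
rearrangement-invariant norms $X$, $Y$, the following are equivalent:
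\begin{itemize}
\item[\bf(i)] Inequality \eqref{mainii} holds.
\item[\bf(ii)] Korn's inequality holds in $X$ and Poincar\'e's inequality holds for $(X,Y)$.
\item[\bf(iii)] $X$ has nontrivial Boyd indices and Poincar\'e's inequality holds for $(X,Y)$.
\end{itemize}
\end{cor}

\begin{proof}
Lemma \ref{kornboyd} shows that (ii) implies (iii), and Theorem \ref{main} that (iii)
implies (i). Assume (i). Poincar\'e's inequality follows from Theorem \ref{main}.
Korn's inequality follows from \eqref{vanish} with $T=\nabla v$, where $v$ vanishes outside
a cube compactly contained in $\om$.
\end{proof}

For $X=Y=L^2$ and $\bB=\Curl$, Theorem \ref{main} gives back \eqref{npw}, without
sliceability or simple connectedness. At the other end of the scale we obtain:

\begin{cor}\label{limit}
{\sf(The Limiting Inequality)}
Let $\bE$ be $\C$-elliptic and $1\leq q\leq\infty$. Then
$$\norm{T-\pi T}_{L^{n',q}(\om)}\leq c\big(\norm{\cA T}_{L^{n',q}(\om)}+|\bB T|(\om)\big).$$
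The term $\pi T$ can be dropped if the $\bB$-trace of $T$ vanishes on an admissible $\gat$.
If \eqref{mainii} holds with $Y=L^1$, then $L^{n',1}\subset X$.
\end{cor}

\begin{proof}
The spaces $L^{n',q}$ have nontrivial Boyd indices. Poincar\'e's inequality holds for
$(X,L^1)$ exactly if $L^{n',1}\subset X$, see \cite{Al,KP}. Now apply Theorem \ref{main}.
\end{proof}

For $\bB=\dev\sym\Curl$ and $q=3/2$, this settles the case left open in
\cite[Theorem 3.5, Remark 3.6]{LMN} also for partial boundary conditions and for none.
For $\bB=\Curl$ it extends the Korn inequality of \cite{CG} to John domains and
to the Lorentz scale.

\begin{rem}
The John condition cannot be weakened within a large class of domains. For $\cA=\sym$,
$\bB=\Curl$ and $q=n'$, Corollary \ref{limit} applied to $T=vA$ with a fixed
$A\in\so(n)$ is the inequality $\inf_{b\in\R}\norm{v-b}_{L^{n'}}\leq c\norm{\nabla v}_{L^1}$.
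By Buckley and Koskela \cite{BK}, a bounded domain with their separation property, e.g.,
a simply connected planar domain, supports this inequality only if it is a John domain.
\end{rem}

\subsection{Two generalizations: higher order and the whole space}\label{gensec}

Now $\bB$ may have any order $k\geq1$.

\begin{cor}
{\sf(Operators of Higher Order)}
Let $\om$, $\bE$, $X$, $Y$ satisfy the assumptions of Theorem \ref{main}.
Then all $T\in W^{k-1,1}_{\rm loc}(\om;V)$ satisfy
$$\inf_{P\in\cN}\norm{\nabla^{k-1}(T-P)}_{X(\om)}
\leq c\big(\norm{\nabla^{k-1}\cA T}_{X(\om)}+\norm{\bB T}_{Y(\om)}\big).$$
\end{cor}

\begin{proof}
Let $k\geq2$. On fields $U$ with values in the symmetric $V$-valued $(k-1)$-tensors,
let $\cA$ act on the values, and choose a first order operator $\bB'$ with
$\bB'\nabla^{k-1}=\bB$. Put $\tilde\bB U:=(\bB'U,\Curl U)$, where $\Curl$ acts on one
tensor index. If $\cA U=0$ and $\tilde\bB(\zeta)U=0$ with $\zeta\neq0$, then
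$U=v\otimes\zeta^{\otimes(k-1)}$ with $\cA v=0$ and $\bB(\zeta)v=0$. Hence $U=0$.
So Theorem \ref{main} (ii) applies to $(\cA,\tilde\bB)$ and $U=\nabla^{k-1}T$.
The joint kernel of this pair consists of polynomials, and it equals $\nabla^{k-1}\cN$
by Poincar\'e's lemma.
\end{proof}

For compactly supported fields, $\C$-ellipticity can be relaxed. For $q=n'$ the next theorem
is due to \cite{BB2,VS} and \cite{GLV}, and for $G=0$ its first part is due to \cite{St}.

\begin{theo}\label{whole}
Let $\bE$ be elliptic and cancelling and let $1\leq q\leq\infty$. All norms are taken
on $\R^n$.
\begin{itemize}
\item[\bf(i)] If $u\in C_c^\infty(\R^n;V_0)$ and $\bE u=f+\Div G$, then
$$\norm{\nabla^{k-1}u}_{L^{n',q}}\leq c\big(\norm{f}_{L^1}+\norm{G}_{L^{n',q}}\big).$$
\item[\bf(ii)] All $T\in C_c^\infty(\R^n;V)$ satisfy
$$\norm{\nabla^{k-1}T}_{L^{n',q}}
\leq c\big(\norm{\nabla^{k-1}\cA T}_{L^{n',q}}+\norm{\bB T}_{L^1}\big).$$
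\end{itemize}
\end{theo}

\begin{proof}
By \eqref{split} it suffices to prove (i). By ellipticity, $\nabla^{k-1}u$ is obtained from
$\bE u$ by a Fourier multiplier which is smooth away from $0$ and homogeneous of degree $-1$.
So $\nabla^{k-1}u=K*\bE u$, with $K$ smooth away from $0$ and homogeneous of degree $1-n$.
Choose $\psi\in C_c^\infty(B_1\setminus\{0\})$ with $\sum_{i\geq0}\psi(2^ix)=1$ for
$0<|x|\leq1/2$, and let $\Psi:=\psi K$. If $\supp u\subset B_{R/4}$, then
$$\nabla^{k-1}u=\sum_{i\geq0}\Psi_{2^{-i}R}*\bE u\quad\text{in }B_{R/4}.$$
Take $\kappa$ from Lemma \ref{growthlem} (i) and fix $n-\kappa<s<\sigma<n$.
Let $q'$ be the conjugate exponent of $q$. For a bounded $h\geq0$ with compact support and
$\norm{h}_{L^{n,q'}}=1$ put $w:=(Mh^\sigma)^{1/\sigma}\geq h$.
By Lemma \ref{weights} (ii), $[w^s]\leq c$. Since $\sigma<n$, we have
$\norm{w}_{L^{n,q'}}\leq c$, and therefore $M_1^Rw\leq c\norm{w}_{L^{n,\infty}}\leq c$.
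Lemma \ref{key} and Fatou's lemma give
$$\int|\nabla^{k-1}u|\,h\leq c\int MG\,w+c\norm{f}_{L^1}
\leq c\big(\norm{G}_{L^{n',q}}+\norm{f}_{L^1}\big),$$
and duality completes the proof.
\end{proof}

For $q\leq n'$ both hypotheses on $\bE$ are necessary. This follows from
\cite[Theorem 1.3]{VS} on inserting $V_0$-valued fields.

\subsection{An open question}

We do not know whether \eqref{wki} holds for all weights, with a constant independent of $w$,
if the term $M(\cA T)\,w$ is replaced by $M(\cA T)\,Mw$. For $\cA T=0$ this would contain the
limiting trace inequality for $\C$-elliptic operators with respect to $(n-1)$-dimensional
Frostman measures; compare \cite{GRV}. It corresponds to $s=1$ in Lemma \ref{key},
where the contraction of Step 2 is lost.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{fracmax}}

We may assume $|\om|=1$. Let $w^*$ be the decreasing rearrangement of $w|_\om$ and
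$$\psi(\tau):=\tau^{1/n-1}\int_0^\tau w^*,\qquad0<\tau<1.$$
For a bounded $h\geq0$, the function $v(x):=\int_{|x|^n}^1h(\tau)\tau^{1/n-1}\,d\tau$ is
Lipschitz on $B_1$, vanishes on $\partial B_1$, and satisfies $|\nabla v(x)|=n\,h(|x|^n)$.
So Fubini's theorem and Poincar\'e's inequality give
$$\int_0^1h\psi=\int_0^1w^*(t)\int_t^1h(\tau)\tau^{1/n-1}\,d\tau\,dt
\leq c\norm{w}_{X'(\om)}\norm{h}_Y.$$
Hence $\norm{\psi}_{Y'}\leq c\norm{w}_{X'(\om)}$.

Let $S$ be a nonempty compact subset of $\{M_1^\om w>\lambda\}$. By Vitali's lemma there are
finitely many disjoint balls $B^i\subset\om$ of total measure $\tau\geq3^{-n}|S|$ with
$w(B^i)\geq c\lambda|B^i|^{1-1/n}$. Then
$$\int_0^\tau w^*\geq c\lambda\sum_i|B^i|^{1-1/n}\geq c\lambda\tau^{1-1/n},$$
that is, $\psi(\tau)\geq c\lambda$. Since $t^{-1/n}\psi(t)$ is nonincreasing,
$\psi>c\lambda/2$ on $(\tau/2,\tau)$. Thus
$$|\{M_1^\om w>\lambda\}|\leq2\cdot3^n\,|\{\psi>c\lambda/2\}|.$$
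As dilations are bounded on $Y'$, we conclude
$\norm{M_1^\om w}_{Y'(\om)}\leq c\norm{\psi}_{Y'}$. \hfill$\square$

\subsection{Proof of Lemma \ref{kornboyd}}

Let $v$ be a Lipschitz field vanishing outside $Q$, and let $h\geq0$ be a step function on
$(0,1)$ with $\norm{h}_X=1$. Up to a null set, fill each slab of $Q$ on which $h(x_1)$ has a
constant value $h_i$ with disjoint cubes $x_j+R_jQ$. On such a cube put
$\tilde v(x):=h_iR_jv((x-x_j)/R_j)$. This defines a Lipschitz field vanishing outside $Q$.
The functions $|\nabla\tilde v|$ and $|\sym\nabla\tilde v|$ are equimeasurable with
$h\otimes|\nabla v|$ and $h\otimes|\sym\nabla v|$ on $(0,1)\times Q$. Hence
\begin{equation}\label{tensor}
\big\|h\otimes|\nabla v|\big\|_X\leq c\,\big\|h\otimes|\sym\nabla v|\big\|_X.
\end{equation}
For a bounded $g\geq0$ on $Q$ put $t(\lambda):=|\{g>\lambda\}|$, and let $E_0:=0$.
Averaging over $Q$ and the layer cake formula give, for every $\lambda>0$,
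\begin{equation}\label{layer}
\max\big\{\norm{g}_{L^1},\ \lambda\norm{E_{t(\lambda)}h}_X\big\}
\leq\norm{h\otimes g}_X\leq\int_0^{\norm{g}_{L^\infty}}\norm{E_{t(\lambda')}h}_X\,d\lambda'.
\end{equation}
By the Fatou property, the norm of $E_t$ can be computed on step functions.

Suppose that $\norm{E_N}=N$ for all $N>1$. Then, for each $N$, we can choose $h$ with
$\norm{E_{1/N}h}_X\leq2/N$. For $t\leq1$ it follows that
$\norm{E_th}_X=\norm{E_{tN}E_{1/N}h}_X\leq2t+2/N$. By \eqref{tensor} and \eqref{layer},
$$\norm{\nabla v}_{L^1}\leq2c\big(\norm{\sym\nabla v}_{L^1}
+N^{-1}\norm{\sym\nabla v}_{L^\infty}\big).$$
Letting $N\to\infty$ we get Korn's inequality in $L^1$, which is false \cite{Or,CFM}.

Suppose that $\norm{E_t}=1$ for all $t<1$. Given $\lambda<\norm{\nabla v}_{L^\infty}$,
choose $h$ with $\norm{E_th}_X\geq1/2$ for $t=|\{|\nabla v|>\lambda\}|$.
By \eqref{tensor} and \eqref{layer}, $\lambda\leq2c\norm{\sym\nabla v}_{L^\infty}$.
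So Korn's inequality holds in $L^\infty$. This is false as well, as one sees from
$v(x)=\min\{\log^+(1/|x|),N\}\,Ax$ with $0\neq A\in\so(n)$ and $N\to\infty$.
\hfill$\square$

\end{document}
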